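\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\def\la{\lambda}
\def\C{\mathbb C}
\def\g{\mathfrak g}
\def\ff{\mathfrak f}
\def\zz{\mathfrak z}
\def\fa{\mathfrak a}
\def\fc{\mathfrak c}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cA{\mathcal A}
\def\cL{\mathcal L}
\def\cI{\mathcal I}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}
\begin{center}{\Large\bf Polynomial Recursion Operators and Global\\[2mm]
Separation of Variables for Gaudin Models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an explicit recursion operator, of degree one in the spins, for the classical
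$gl(n)$ Gaudin model with any number of sites and any regular magnetic field. It makes
the whole of every symplectic leaf an $\omega N$ manifold, whose Darboux--Nijenhuis
coordinates separate the model. No bi-Hamiltonian reduction along a transversal
foliation is defined on a whole generic leaf. On products of semisimple orbits, the
separating map is an isomorphism onto the complement of an explicit divisor in a
Hilbert scheme of points.
\end{abstract}

\section{Introduction}
The classical Gaudin model \cite{Gau} describes $N$ interacting spins
$A_1,\dots,A_N$ in a magnetic field $\sigma$. We take them in $\g=gl(n,\C)$, $n\ge2$.
The phase space $M=\g^N$ carries the product Lie--Poisson tensor $P$, whose symplectic
leaves are the products $\cO=\cO_1\times\dots\times\cO_N$ of adjoint orbits.
Traceless orbits give the $sl(n)$ model. The Hamiltonian
\[
H_G=\sum_{i<j}\Tr(A_iA_j)+\sum_i a_i\Tr(\sigma A_i)
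\]
is a spectral invariant of $L_{rat}(\la)=\sigma+\sum_iA_i/(\la-a_i)$, where the $a_i$
are distinct constants. Separation of variables (SoV) for this system is known in three
forms:\\
a) the poles of a normalized eigenvector of $L_{rat}$ give separating Darboux
coordinates \cite{Sk,AHH,Sc,Ge};\\
b) these coordinates define a birational map to a Hilbert scheme of points on a surface
\cite{Hu,GNR};\\
c) for three $sl(2)$ spins, Falqui and Musso \cite{FM1} obtained separating coordinates
from a recursion operator, by reducing a linear Poisson pencil along a transversal
foliation as in \cite{FP}.

The pencils have since been studied for larger algebras \cite{FM2,Ya}, and the
reduction was carried out for the homogeneous $sl(n)$ model in \cite{FM2}. All three
forms of SoV hold on an open subset of a leaf. In particular, the reduction in
\cite{FM1} requires dividing by an entry of each spin.

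In this note we remove that restriction, for all $n$ and $N$ and every regular
$\sigma$. Our main object is the operator
\begin{equation}\label{eq:N}
(\cN\xi)_i=a_i\,\xi_i-\big[A_i,\;r(\xi_1+\dots+\xi_N)\big],\qquad
\xi=(\xi_1,\dots,\xi_N)\in TM,
\end{equation}
where $r:\g\to\g$ is a constant map defined in Section~\ref{sec:model}. We prove the
following.

{\bf I}) $\cN$ is a Nijenhuis operator on all of $M$. It belongs to an algebra of
polynomial Nijenhuis operators indexed by $\C[\la,\mu]$. These give compatible Poisson
brackets, and the Gaudin integrals commute for each of them (Theorem~\ref{th:PN}).

{\bf II}) Every leaf, whatever the Jordan types of the spins, is in its entirety an
$\omega N$ manifold, and its Darboux--Nijenhuis coordinates separate the model
(Theorem~\ref{th:sov}). No choice of transversal foliation gives a reduction on a whole
generic leaf (Proposition~\ref{pr:red}).

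{\bf III}) The separating map is regular and injective everywhere, including at
collisions of the separated points and on singular spectral curves. We determine its
image on every level set of the Casimirs and on every product of semisimple orbits
(Theorem~\ref{th:hilb}).

The closest global results that we know concern $2\times2$ matrices or Hilbert schemes
transverse to a projection. They are the polynomial brackets of Vanhaecke \cite{Va} and
Tsiganov \cite{Ts}, and the descriptions of certain slices by Manolescu \cite{Ma} and
Bielawski \cite{Bi1}. The idea that a function on a surface gives a recursion operator on
its Hilbert scheme is in \cite{Bo,Bi2}. We use a Hilbert--Burch chart in the style of
\cite{ES}. For $N=1$, Matviichuk, Pym and Schedler \cite{MPS} identified this chart with
the dual of the affine Lie algebra $\mathfrak{aff}(n-1)$. Choi and Xu \cite{CX} recently
treated Baker--Akhiezer subschemes of arbitrary spectral curves, for Higgs bundles in
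genus at least two, and obtained Lagrangian correspondences. The local coordinates below
are those of a), and we rederive their brackets in the form that we need.

\section{The model and its recursion operators}\label{sec:model}
We assume throughout that $\sigma$ is regular, that is, it has a cyclic vector. We fix
such a vector $v$, and a basis of $\C^n$ whose last element is $v$. Put
\[
p(\la)=\prod_{i=1}^N(\la-a_i),\qquad L(\la)=p(\la)L_{rat}(\la)=\sigma\la^N+\cdots .
\]
Thus $M$ is the affine space of matrix polynomials with leading term $\sigma\la^N$, and
$L(a_i)=p'(a_i)A_i$. A tangent vector $(\xi_i)$ is identified with the polynomial
$\xi(\la)=p(\la)\sum_i\xi_i/(\la-a_i)$, of degree less than $N$.

Writing $F_i=\partial F/\partial A_i$, the standard bracket is
$\{F,G\}=\sum_i\Tr(F_i[A_i,G_i])$. It is the member $q=p$ of the family of compatible
brackets \cite{RSTS}
\begin{equation}\label{eq:rsts}
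\{\Tr YL(\la),\Tr Y'L(\la')\}_q=
\Tr\Big(Y\Big[\frac{q(\la')L(\la)-q(\la)L(\la')}{\la'-\la},\,Y'\Big]\Big),
\end{equation}
where $\deg q\le N$. Up to an overall sign, the pencil of \cite{FM1} is spanned by $q=p$
and $q=(p/\la)_+$.

Consider the subalgebra $\ff$ and its orthogonal space $\zz$ for the trace form:
\[
\ff=\{X\in\g: Xv=0\},\qquad \zz=\{vw:\ w\text{ a row vector}\}.
\]

\begin{lemma}\label{le:split}
The map $X\mapsto[\sigma,X]$ is injective on $\ff$, and $\g=[\sigma,\ff]\oplus\zz$.
\end{lemma}
\begin{proof}
Suppose $[\sigma,X]=vw$ with $X\in\ff$. Pairing with $\sigma^k$ gives $w\sigma^kv=0$ for
all $k$, so $w=0$. Then $X$ commutes with $\sigma$ and kills a cyclic vector, so $X=0$.
Finally, $\dim\ff+\dim\zz=n^2$.
\end{proof}

We define $r:\g\to\ff$ by the condition $Y-[\sigma,r(Y)]\in\zz$. It is the triangular
$r$-matrix of the Frobenius algebra $\ff$ (compare \cite{GG}). For $L\in M$ let
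\[
K_L=[L,\ff[\la]]+p(\la)\,\zz[\la]\subset\g[\la].
\]

\begin{prop}\label{pr:mod}
We have $\g[\la]=T_LM\oplus K_L$, and the projection $\rho_L$ onto $T_LM$ is polynomial
in $L$. The formula
\[
\cN_f\,\xi=\rho_L\big(f(\la,L(\la))\,\xi(\la)\big),\qquad f\in\C[\la,\mu],
\]
defines an algebra homomorphism from $\C[\la,\mu]$ to the polynomial $(1,1)$-tensors on
$M$. Each $\cN_f$ preserves the tangent spaces of all leaves, and $\cN_\la$ is the
operator $\cN$ of \eqref{eq:N}.
\end{prop}
\begin{proof}
For $X\in\ff$ and $W\in\zz$, the coefficient of $\la^{N+k}$ in $\la^k([L,X]+pW)$ is
$[\sigma,X]+W$. By Lemma~\ref{le:split} it takes each value in $\g$ exactly once.
Division with remainder gives the first assertion.

The space $K_L$ is stable under $\la$. It is also stable under left multiplication by
$L$. Indeed, $L[L,X]=[L,LX]$ with $LX\in\ff[\la]$, while for $W=vw$ we have
\[
LW=WL+[L,\,W-(wv){\bf 1}],\qquad WL\in\zz[\la],\quad W-(wv){\bf 1}\in\ff[\la].
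\]
Hence $T_LM\simeq\g[\la]/K_L$ is a $\C[\la,\mu]$-module.

The polynomials $Y$ with $Y(a_i)\in[L(a_i),\g]$ for all $i$ form a submodule containing
$K_L$. Its image is the tangent space of the leaf. Finally, write
$\sum_j\xi_j=[\sigma,X]+W$. Then $\cN_\la\xi=\la\xi-[L,X]-pW$, and evaluation at $a_i$
gives \eqref{eq:N}.
\end{proof}

The tensor $\cN P$ corresponds to the quadratic expression
\[
\{F,G\}'=\sum_ia_i\Tr(F_i[A_i,G_i])+\Tr\big(J_F\,r(J_G)\big),\qquad
J_F=\sum_i[A_i,F_i].
\]
Its last term is an $r$-matrix bracket of the kind studied in \cite{GRZ}. For the
$sl(2)$ model of \cite{FM1} we have $\sigma={\rm diag}(1,-1)$. Taking $v=(1,1)^T$, in the
original basis, gives
\[
r(Y)=\tfrac14\big(X_1\Tr X_2Y-X_2\Tr X_1Y\big),\quad
X_1=\begin{pmatrix}1&-1\\1&-1\end{pmatrix},\quad
X_2=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
\]

\section{The spectral analysis of the operators}\label{sec:spec}
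Let $R=\C[\la,\mu]$, and give $\la$ weight $1$ and $\mu$ weight $N$. Let $V\subset R$ be
the span of the monomials of weight less than $N(n-1)$. Its dimension is
$D=Nn(n-1)/2$. Put
\[
\chi_L=\det(\mu-L),\qquad \Delta=\adj(\mu-L)\,v,\qquad
B(\la)=\frac{\det(v,Lv,\dots,L^{n-1}v)}{\det(v,\sigma v,\dots,\sigma^{n-1}v)} .
\]
Sklyanin's polynomial $B$ is monic of degree $D$, and
\begin{equation}\label{eq:cr}
\mu\Delta=L\Delta+\chi_Lv .
\end{equation}
Up to sign, the entries $\Delta_j$ are the maximal minors of the matrix $\Lambda$ formed
by the first $n-1$ rows of $\mu-L$. Let $I_L\subset R$ be the ideal that they generate.

With $\ell_i(\la)$ the Lagrange interpolation polynomials of the $a_i$, we write
\begin{equation}\label{eq:H}
\chi_L=c-p\,H_L,\qquad
c=\det(\mu-p\sigma)+\sum_i\ell_i(\la)\big(\chi_L(a_i,\mu)-\mu^n\big).
\end{equation}
The polynomial $c$ records the $nN$ Casimirs of $P$. The remaining term $H_L$ lies in
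$V$, and its coefficients are the Gaudin integrals.

Put $\chi_\infty=\det(\mu-\sigma\la^N)$. We call a pair $(I,\chi)$ {\em admissible} if
$I$ is an ideal with $R=V\oplus I$, $\chi\in I$, and $\chi-\chi_\infty$ has weight less
than $Nn$. These pairs form an affine bundle $\mathcal Y$ over an open subset $U$ of
$\Hilb^D(\C^2)$. We use Fogarty's theorem \cite{Fo} that the Hilbert schemes of points of
a smooth irreducible surface are smooth and irreducible. In particular $\mathcal Y$ is
smooth.

\begin{prop}\label{pr:chart}
{\rm(i)} $I_L/\chi_LR$ is a free $\C[\la]$-module with basis $\Delta_1,\dots,\Delta_n$,
on which $\mu$ acts through the matrix $L$. The characteristic polynomial of $\la$ on
$R/I_L$ is $B$.

{\rm(ii)} The map $L\mapsto(I_L,\chi_L)$ is an isomorphism $M\to\mathcal Y$.
\end{prop}
\begin{proof}
(i) The last row of \eqref{eq:cr} shows that $\chi_L\in I_L$. The same equation shows
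that $I_L$ is the sum of $\chi_LR$ and the $\C[\la]$-span of the $\Delta_j$. The module
$R/\chi_LR$ has basis $1,\mu,\dots,\mu^{n-1}$ over $\C[\la]$. Moreover,
\[
\Delta=\sum_{k=0}^{n-1}\mu^{n-1-k}v_k(\la),\qquad
v_k\in L^kv+\sum_{j<k}\C[\la]\,L^jv .
\]
So the matrix expressing the $\Delta_j$ in this basis has as its determinant a nonzero
constant multiple of $B$. This proves (i), and $\dim R/I_L=D$.

(ii) Let $\Delta_j^\infty$ be the part of $\Delta_j$ of weight $N(n-1)$. It does not
depend on $L$. Since $v$ is cyclic, the $\Delta_j^\infty$ form a basis of the homogeneous
polynomials of that weight. Every monomial outside $V$ is divisible by a monomial of that
weight. Hence $R=V+I_L$, and the sum is direct by dimension. Reduction to $V$ is
polynomial in $L$, so our map is a morphism to $\mathcal Y$.

Taking $L=\sigma\la^N$, we obtain the graded decomposition
\[
R=V\oplus\bigoplus_j\C[\la]\Delta_j^\infty\oplus R\chi_\infty .
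\]
Now let $(I,\chi)$ be admissible, and let $\Delta_j$ be the element of $I$ congruent to
$\Delta^\infty_j$ modulo $V$. By induction on the weight, each $f\in R$ is uniquely of
the form $e+\sum_ju_j(\la)\Delta_j+u\chi$ with $e\in V$. No summand has larger weight
than $f$, and $e=0$ if $f\in I$.

Apply this to $f=\mu\Delta_j$ and compare leading parts. We find a unique $L\in M$ with
$\mu\Delta=L\Delta+\chi v$, and it is polynomial in the coefficients of $\Delta$ and
$\chi$. The last row shows that the $\Delta_j$ generate $I$, so they have no common
factor. The identity $\chi_L\Delta=\chi\adj(\mu-L)v$ then shows that $\chi$ divides
$\chi_L$. Both are monic of degree $n$ in $\mu$, so $\chi=\chi_L$ and $I=I_L$. We have
constructed the inverse morphism.
\end{proof}

We now fix an arbitrary leaf $\cO$, of dimension $2d$, and a point $L_0\in\cO$. Let
$\delta_{i,k}(\mu)$ be the monic greatest common divisor of the minors of order $k$ of
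$\mu-L_0(a_i)$, with $\delta_{i,0}=1$. These polynomials determine the orbit $\cO_i$.
Put $t_i=\la-a_i$ and
\[
\fa_i=\sum_{k=0}^{n-1}t_i^k\delta_{i,n-1-k}R,\quad
\fc_i=\sum_{k=0}^{n}t_i^k\delta_{i,n-k}R,\quad
\fa=\bigcap_i\fa_i,\quad \fc=\bigcap_i\fc_i .
\]
Since $\delta_{i,k}$ divides $\delta_{i,k+1}$, membership in these ideals is a
divisibility condition on each Taylor coefficient in $t_i$. In particular,
\begin{equation}\label{eq:ac}
pf\in\fc\iff f\in\fa .
\end{equation}
Frobenius' formula for the dimension of a centralizer gives
\[
\epsilon_i:=\dim R/\fa_i=\sum_{k<n}\deg\delta_{i,k}=\tfrac12(n^2-n-\dim\cO_i).
\]

Let $L\in\cO$. Expanding the minors of $\mu-L(\la)$ at $\la=a_i$, we get
$I_L\subset\fa$ and $\chi_L\in\fc$. Put $V_\cO=V\cap\fa$. Then
Proposition~\ref{pr:chart} yields
\begin{equation}\label{eq:VO}
R=V+\fa,\qquad \fa=V_\cO\oplus I_L,\qquad \dim V_\cO=D-\sum_i\epsilon_i=d .
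\end{equation}
The characteristic polynomial of $\la$ on $\fa/I_L$ is
$B_\cO=B/\prod_it_i^{\epsilon_i}$. By \eqref{eq:H} and \eqref{eq:ac},
\[
\chi_L=\chi_{L_0}-ph,\qquad h=H_L-H_{L_0}\in V_\cO .
\]
We fix a basis $b_1,\dots,b_d$ of $V_\cO$ and write $h=\sum_jh_jb_j$. We call a leaf
{\em generic} if every $A_i$ has simple spectrum. In that case $\fa=R$, $V_\cO=V$ and
$B_\cO=B$.

Let $\cO^{reg}$ be the Zariski open subset of $\cO$ where the roots of $B_\cO$ are simple
and different from the $a_i$. Let $\Omega$ be the set of $d$-tuples of points
$s_k=(\la_k,\mu_k)\in\C^2$ with distinct $\la_k$, $p(\la_k)\ne0$ and
$\det\big(b_j(s_k)\big)\neq0$. It is nonempty because the $b_j$ are linearly independent.

\begin{lemma}\label{le:reg}
The support of $\fa/I_L$ defines a bijection from $\cO^{reg}$ to the set of unordered
tuples in $\Omega$. In particular $\cO^{reg}$ is dense in $\cO$.
\end{lemma}
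\begin{proof}
Let $L\in\cO^{reg}$. Then $I_L$ consists of the elements of $\fa$ that vanish at $d$
points $s_k$, and these form a tuple in $\Omega$ by \eqref{eq:VO}. The equations
$\chi_L(s_k)=0$ determine $h$. So the points determine $L$, by
Proposition~\ref{pr:chart}.

Conversely, take a tuple in $\Omega$. Let $I=\{f\in\fa: f(s_k)=0\text{ for all }k\}$,
and let $h\in V_\cO$ be the element for which $\chi=\chi_{L_0}-ph$ vanishes at all the
$s_k$. The pair $(I,\chi)$ is admissible by \eqref{eq:VO}, so it comes from some
$L\in M$. We must show that $L\in\cO$.

Put $F=I/\chi R$. By Proposition~\ref{pr:chart}(i), the $\C[\mu]$-module $F/t_iF$
determines the conjugacy class of $L(a_i)$. Multiplication by $t_i$ is bijective on
$\fa_i/I$, so
\[
F/t_iF\simeq\fa_i/(t_i\fa_i+\chi R).
\]
We have $\chi\in\fc_i$ and $\chi(a_i,\mu)=\delta_{i,n}$. Hence
$\chi-\delta_{i,n}\in t_i\fa_i$, and $t_i\fa_i+\chi R=\fc_i$. Therefore
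\[
F/t_iF\simeq\fa_i/\fc_i\simeq\bigoplus_{k=1}^{n}\C[\mu]/(\delta_{i,k}/\delta_{i,k-1}).
\]
So $L(a_i)$ and $L_0(a_i)$ have the same invariant factors. Density follows because
$\cO$ is irreducible.
\end{proof}

Over a simple root $\la_k$ of $B$, the scheme defined by $I_L$ is one reduced point
$s_k=(\la_k,\mu_k)$. Its coordinates are eigenvalues of $\la$ and $\mu$ on $R/I_L$, and
they are locally holomorphic functions on $M$.

\begin{lemma}\label{le:eig}
For all $f\in R$ we have $\cN_f^*d\la_k=f(s_k)\,d\la_k$ and
$\cN_f^*d\mu_k=f(s_k)\,d\mu_k$. For any two simple roots,
\[
\{\la_k,\la_l\}_q=\{\mu_k,\mu_l\}_q=0,\qquad\{\mu_k,\la_l\}_q=q(\la_k)\,\delta_{kl}.
\]
If $\theta$ is a simple eigenvalue of $L(a_i)$, then
$\cN_f^*d\theta=f(a_i,\theta)\,d\theta$.
\end{lemma}
\begin{proof}
The matrix $\Lambda(s_k)$ has rank $n-2$, since a smaller rank would put $I_L$ inside the
square of the maximal ideal. Its left kernel gives a nonzero row $\varphi$ with
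$\varphi v=0$ and $\varphi L(\la_k)=\mu_k\varphi$. Its right kernel is the plane
$E=\{\psi:(\mu_k-L(\la_k))\psi\in\C v\}$.

Near $s_k$ and $L$, row and column operations bring $\Lambda$ to a block form consisting
of ${\bf1}_{n-2}$ and a row $(u_1,u_2)$. The functions $u_1,u_2$ generate $I_L$ locally.
At the base point their differentials are $\varphi\,d(\mu-L(\la))\,\psi$, with $\psi$
running through a basis of $E$. Differentiating $u_1=u_2=0$ along $\xi$, we obtain
\[
(\varphi\psi)\,d\mu_k(\xi)-(\varphi L'(\la_k)\psi)\,d\la_k(\xi)=\varphi\,\xi(\la_k)\,\psi,
\qquad\psi\in E .
\]
As the point is reduced, $\psi\mapsto(\varphi\psi,\,-\varphi L'(\la_k)\psi)$ is an
isomorphism $E\to\C^2$. Let $\psi_1,\psi_2$ correspond to the standard basis, and put
$Y_j=\psi_j\varphi$. Then
\begin{gather*}
d\mu_k(\xi)=\Tr Y_1\xi(\la_k),\qquad d\la_k(\xi)=\Tr Y_2\xi(\la_k),\\
Y_j\in\ff,\qquad [L(\la_k),Y_j]\in\zz .
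\end{gather*}
By the second line and $\zz=\ff^\perp$, the functional $Z\mapsto\Tr Y_jZ(\la_k)$ on
$\g[\la]$ vanishes on $K_L$. Since $\varphi$ is a left eigenvector, replacing $Z$ by
$f(\la,L)Z$ multiplies this functional by $f(s_k)$. This proves the first assertion. The
last one follows in the same way from $d\theta(\xi)=\varphi\,\xi(a_i)\psi$, where now
$\varphi,\psi$ are eigenvectors of $L(a_i)$ with $\varphi\psi=1$.

For $k\ne l$, both terms of \eqref{eq:rsts} vanish, again because $\zz=\ff^\perp$. For
$k=l$, formula \eqref{eq:rsts} gives, at $\la=\la_k$,
\[
\{\mu_k,\la_k\}_q=\Tr\big(Y_1[q'L-qL',Y_2]\big)
=-q\big((\varphi L'\psi_2)(\varphi\psi_1)-(\varphi\psi_2)(\varphi L'\psi_1)\big)=q .
\qedhere
\]
\end{proof}

\begin{theorem}\label{th:PN}
The following statements hold at every point of $M$, for all $f\in\C[\la,\mu]$.

{\rm(i)} The Nijenhuis torsion of $\cN_f$ vanishes.

{\rm(ii)} The tensors $\cN_fP$ are mutually compatible polynomial Poisson tensors, and
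the coefficients of $\chi_L$ are in involution for each of them.

{\rm(iii)} If $\xi$ is tangent to a leaf, then
$dH(\cN_f\xi)\equiv f\,dH(\xi)$ modulo $I_L$.

{\rm(iv)} $\det(\la-\cN)=p(\la)^nB(\la)^2$.
\end{theorem}
\begin{proof}
All the statements are polynomial identities; in (iii) we write $\xi=P\alpha$. It is
therefore enough to prove them on the union of the sets $\cO^{reg}$ of the generic
leaves, which is open and dense by Lemma~\ref{le:reg}.

There, the eigenvalues $\theta_{ij}$ of the $L(a_i)$ are $nN$ independent Casimirs. By
Lemma~\ref{le:eig}, the $2D$ functions $\la_k,\mu_k$ have a nondegenerate Poisson matrix.
Since $nN+2D=\dim M$, these functions together form local coordinates.

In these coordinates $\cN_f$ is $f(\la_k,\mu_k)$ times the identity on the $k$-th plane,
and $f(a_i,\theta_{ij})$ on the line of $\theta_{ij}$. This gives (i) and (iv). Moreover,
\[
\cN_fP=\sum_kf(\la_k,\mu_k)\,p(\la_k)\,\partial_{\mu_k}\wedge\partial_{\la_k}
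\]
is a Poisson tensor and is linear in $f$.

Differentiating $\chi_L(s_k)=0$ along a leaf shows that the covector
$\eta_k(\xi)=dH(\xi)(s_k)$ is a combination of $d\la_k$ and $d\mu_k$. This gives (iii).
The $\eta_k$ are pairwise orthogonal for $\cN_fP$, and they span the differentials of the
integrals on the leaf. This completes (ii).
\end{proof}

Thus the Lenard relations of the model take the form (iii), and they remain valid on the
singular level sets of the integrals.

\section{Separation of Variables}\label{sec:sov}
Following \cite{FP}, an $\omega N$ manifold is a symplectic manifold with a second
compatible Poisson tensor. Darboux--Nijenhuis (DN) coordinates are Darboux coordinates
that diagonalize the recursion operator of the pair.

\begin{theorem}\label{th:sov}
Let $\sigma$ be regular and let $\cO$ be any symplectic leaf, of dimension $2d$.

{\rm(i)} The operator \eqref{eq:N} makes all of $\cO$ an $\omega N$ manifold, and its
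characteristic polynomial on $\cO$ is $B_\cO^2$.

{\rm(ii)} On the dense open set $\cO^{reg}$, the roots $\la_k$ of $B_\cO$ and the
functions $z_k=\mu_k/p(\la_k)$ are local DN coordinates.

{\rm(iii)} The integrals $h_1,\dots,h_d$ are functionally independent. They satisfy the
separation relations
\begin{equation}\label{eq:sep}
\sum_{j=1}^db_j(\la_k,\mu_k)\,h_j=\frac{\chi_{L_0}(\la_k,\mu_k)}{p(\la_k)},\qquad
k=1,\dots,d,
\end{equation}
whose St\"ackel matrix $\big(b_j(\la_k,\mu_k)\big)$ is invertible on $\cO^{reg}$.
\end{theorem}
\begin{proof}
(i) Both $P$ and $\cN P$ are tangent to $\cO$, so they restrict to compatible Poisson
tensors. By \eqref{eq:N}, $\cN$ acts as $a_i$ on the $i$-th summand of the normal space
$\bigoplus_i\g/[A_i,\g]$. That summand has dimension $n+2\epsilon_i$. Now apply
Theorem~\ref{th:PN}(iv).

(ii) The $\la_k$ are simple roots of $B$. Lemma~\ref{le:eig} shows that the $2d$
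functions $z_k,\la_k$ are canonical and diagonalize $\cN$.

(iii) The relations say that $\chi_L(s_k)=0$, and the matrix is invertible by
Lemma~\ref{le:reg}. They express the $h_j$ as symmetric rational functions on $\Omega$.
The covector $\eta_k=\sum_jb_j(s_k)\,dh_j$ is a combination of $d\la_k$ and $d\mu_k$.

If one $\eta_k$ vanished identically, then by symmetry all would, and $h$ would be
constant. A fixed curve $\chi_{L_0}=ph$ would then contain a dense subset of the plane,
which is impossible. So the $\eta_k$ are generically nonzero. They are then linearly
independent, and so are the $dh_j$.
\end{proof}

We now compare $\cN$ with the reduction used in \cite{FM1,FP}. That method needs a
foliation, complementary to the leaves of $P$, whose local first integrals are closed
under both brackets of the pencil. Functions on a leaf are extended as first integrals
and then bracketed. The foliation of \cite{FM1} is built from an eigenvector of
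$\sigma$; in (i) below we use the cyclic vector $v$ instead.

\begin{prop}\label{pr:red}
Let $\cO$ be a generic leaf.

{\rm(i)} Where $\prod_iB(a_i)\ne0$, the constant distribution $\zz^N$ defines such a
foliation for the pencil of $P$ and $\{\,,\}_q$. The reduced recursion operator is
$q(\cN)\,p(\cN)^{-1}$.

{\rm(ii)} No neighbourhood of the whole of $\cO$ carries a holomorphic foliation that is
complementary to the leaves and whose local first integrals are closed under $P$.
\end{prop}
\begin{proof}
(i) The condition $B(a_i)\ne0$ means that $v$ is cyclic for $A_i$. Lemma~\ref{le:split},
applied to $A_i$, then gives $\g=[A_i,\g]\oplus\zz$. The first integrals are the functions
of the quantities $\Tr YL(\la)$ with $Y\in\ff$. They are closed under \eqref{eq:rsts}
because $\ff$ is a subalgebra. They include $\la_k$ and $\mu_k$, since $I_L$ does not
involve the last row of $L$. The formula now follows from Lemma~\ref{le:eig}.

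(ii) Suppose that such a foliation exists. In local coordinates made of first integrals
$y$ and Casimirs, the components of $P$ depend on $y$ only. Hence the $2$-form that is
the symplectic form on each leaf, and has the foliation as its kernel, is closed.

Let $\alpha_1,\dots,\alpha_n$ be the eigenvalues of $A_1$ on $\cO$. Fix
$A_2,\dots,A_N$, and let $A_1$ run through the orbit of
${\rm diag}(\alpha_1+t,\alpha_2-t,\alpha_3,\dots,\alpha_n)$ under the upper left $SU(2)$.
For small $t$ this gives homotopic $2$-spheres in the neighbourhood, each contained in a
leaf. Their symplectic areas are $\kappa(\alpha_1-\alpha_2+2t)$, with a constant
$\kappa\neq0$. This contradicts Stokes' theorem.
\end{proof}

So the singularities of the reduction cannot be removed by a better choice of foliation.
For the foliation in (i), they arise from inverting the polynomial operator $p(\cN)$.

\section{The separating map on the whole phase space}\label{sec:glob}
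We finally extend the bijection of Lemma~\ref{le:reg} beyond $\cO^{reg}$. For a value $c$
of the polynomial in \eqref{eq:H}, let $M_c$ be the corresponding level scheme of the
Casimirs. It is a finite union of leaves. Put
\[
\Sigma_c=\{(\la,\mu,\nu)\in\C^3:\ c(\la,\mu)=\nu\,p(\la)\}.
\]

Suppose next that $\cO$ is a product of semisimple orbits. Let $m_i(\mu)$ be the minimal
polynomial of $L_0(a_i)$, and put
\[
m=\sum_i\ell_i(\la)m_i(\mu),\qquad
S=\{(\la,\mu,\nu)\in\C^3:\ m(\la,\mu)=\nu\,p(\la)\}.
\]
The $m_i$ have simple roots, so $S$ is smooth. The form
$d\la\wedge d\mu/p=d\la\wedge d\nu/\partial_\mu m$ is symplectic on $S$, and it induces a
symplectic form on $\Hilb^d(S)$ \cite{Be}. The coordinate ring of $S$ is
$\cA=R[m/p]\subset R[1/p]$.

For an eigenvalue $\theta$ of $L_0(a_i)$, of multiplicity $k_s$, let $\mathfrak m_s$ be
the maximal ideal of the point $s=(a_i,\theta)$. In the present case
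\[
\fa=\prod_s\mathfrak m_s^{k_s-1},\qquad \fc=\prod_s\mathfrak m_s^{k_s}=(p,m)\,\fa .
\]
Each $\mathfrak m_s\cA$ is the ideal of a line in $S$, so $\cL=\fa\cA$ is an invertible
module. Let $\Theta\subset\Hilb^d(S)$ be the locus of the subschemes $Z$ for which
$V_\cO\to\cL/I_Z\cL$ is not bijective. It is the zero locus of a determinant. On $d$
distinct points with $p(\la_k)\neq0$, this is the St\"ackel determinant of
\eqref{eq:sep}.

\begin{theorem}\label{th:hilb}
{\rm(i)} For every $c$, the map $L\mapsto(I_L,\ \nu-H_L)$ is an isomorphism of $M_c$ onto
the open subscheme of $\Hilb^D(\Sigma_c)$ on which $V$ maps bijectively to the functions
on the subscheme. In particular it embeds every leaf.

{\rm(ii)} If $\cO$ is a product of semisimple orbits, then the map
$L\mapsto\{s_1,\dots,s_d\}$ extends to an isomorphism
\[
\cO\ \simeq\ \Hilb^d(S)\setminus\Theta .
\]
It is symplectic, up to the sign convention for the form. It takes $\cN_f$ to
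multiplication by $f$ on the tangent space ${\rm Hom}_\cA(I_Z,\cA/I_Z)$.
\end{theorem}
\begin{proof}
(i) Consider a subscheme of $\C^3$, or a flat family of them, whose functions are
identified with $V$. It is given by an ideal $I\in U$ together with the class $H\in V$ of
$\nu$. It lies in $\Sigma_c$ exactly when $c-pH\in I$. These are the equations of the
fibre of $\mathcal Y$ over $c$, which is $M_c$ by Proposition~\ref{pr:chart}(ii).

(ii) Let $\chi=\chi_{L_0}-ph$ with any $h\in V_\cO$, and put $\tilde\chi=\chi/p$. Since
$\chi\in\fc$, we have $\tilde\chi\in\cL$. We claim that
\begin{equation}\label{eq:key}
\cL=\fa+\tilde\chi\cA,\qquad R\cap\tilde\chi\cA=\chi R .
\end{equation}
The second equality holds because $\chi$ is coprime to $p$. For the first, let
$f\in\fa$. Then $mf\in\fc$, so $\chi(a_i,\mu)$ divides $(mf)(a_i,\mu)$ for every $i$.
Hence $mf=u\chi+pf_1$ with $u,f_1\in R$, and $f_1\in\fa$ by \eqref{eq:ac}. Thus
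$\nu f=u\tilde\chi+f_1$, and induction on the power of $\nu$ proves the claim.

Now let $L\in M$ satisfy $\chi_L=\chi$ and $I_L\subset\fa$, and put
$\cI_L=I_L+\tilde\chi\cA$. By \eqref{eq:key},
\[
\cI_L\cap\fa=I_L,\qquad \cL/\cI_L\simeq\fa/I_L .
\]
Again by \eqref{eq:key}, $\cI_L$ is stable under $\nu$ if and only if
$mI_L\subset pI_L+\chi R$. By Proposition~\ref{pr:chart}(i), this means that
$m_i(L(a_i))=0$ for all $i$. The characteristic polynomials of the $L(a_i)$ are already
fixed by $\chi$. We conclude that
\begin{equation}\label{eq:crit}
\cI_L\text{ is an $\cA$-module}\iff L\in\cO .
\end{equation}
For $L\in\cO$ we therefore have $\cI_L=I_Z\cL$ for a unique $Z$ of length $d$, and
$Z\notin\Theta$ by \eqref{eq:VO}.

Conversely, let $Z\notin\Theta$, and put $\cI=I_Z\cL$ and $I=\cI\cap\fa$. Then
$\fa=V_\cO\oplus I$, and so $R=V\oplus I$. There is a unique $h\in V_\cO$ with
$\chi_{L_0}/p-h\in\cI$. With $\chi=\chi_{L_0}-ph$, the pair $(I,\chi)$ is admissible and
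defines $L\in M$. By \eqref{eq:key} we have $\cI=\cI_L$, so $L\in\cO$ by
\eqref{eq:crit}. The two constructions are inverse to each other.

The element $h$, and the corrections $\Delta_j(L)-\Delta_j(L_0)\in V_\cO$, are found by
inverting the map $V_\cO\to\cL/I_Z\cL$. They are thus regular on
$\Hilb^d(S)\setminus\Theta$, and so is $L$. A bijective morphism between smooth
irreducible complex varieties is an isomorphism, by Zariski's main theorem. The
assertions about the symplectic form and $\cN_f$ hold on $\cO^{reg}$ by
Lemma~\ref{le:eig}, and hence everywhere.
\end{proof}

Knowing the image lets us find all the recursion operators that share these DN
coordinates.

\begin{cor}
Let $\cO$ be a generic leaf. The regular algebraic $(1,1)$-tensors $\mathcal K$ on $\cO$
that commute with $\cN$, and for which $\mathcal KP$ is a Poisson tensor compatible with
$P$, are exactly the multiplications by functions $f\in\C[S]$.
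\end{cor}
\begin{proof}
Multiplication by $f$ is regular on $\Hilb^d(S)$. It has the stated properties on
$\cO^{reg}$, and hence everywhere.

Conversely, $\mathcal K$ preserves the eigenplanes of $\cN$ on $\cO^{reg}$. Since
$\mathcal KP$ is skew, $\mathcal K$ is a scalar $f_k$ on the $k$-th plane. Compatibility
with $P$ says that $\sum_kf_k\,dz_k\wedge d\la_k$ is closed, so $f_k$ depends on $s_k$
only. The $f_k$ are rational on $S^d$ and are permuted by the symmetric group. Thus
$f_k=f(s_k)$ for one rational function $f$ on $S$.

Here $\cL=\cA$ and $1\in V$, so any point $s_1\in S$, completed by general points
$s_2,\dots,s_d$, gives a subscheme outside $\Theta$. A pole of $f$ would therefore be a
pole of $\Tr\mathcal K=2\sum_kf(s_k)$ on $\cO$. Hence $f$ is regular.
\end{proof}

For three $sl(2)$ spins we have $V=\langle1,\la,\la^2\rangle$. A generic leaf of the model
of \cite{FM1}, a product of three affine quadrics, is then the variety of the subschemes
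of $S$ of length three that embed in the $\la$-line. For $N=1$, Theorem~\ref{th:hilb}
realizes every semisimple adjoint orbit of $gl(n)$, with its argument shift system, as an
open subset of a Hilbert scheme of points.

\end{document}
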